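\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbf{T}_{\Delta}}
\newcommand{\FF}{\mathbf{F}_{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{A short proof of concentration for maximum induced trees and forests of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Akhmejanova, Kozhevnikov and Zhukovskii showed that, for constant $p$, the largest induced tree and the largest induced forest of maximum degree at most $\Delta$ in $G(n,p)$ have one of two explicit sizes with high probability. For $1/n\ll p=o(1)$, they located the size of the forest up to $o(1/p)$. We derive both theorems from one short second moment estimate, with no saddle-point analysis, no local limit theorem and no enumeration of trees containing a given forest. Together with a sprinkling argument, the same estimate also confirms their conjecture on trees in the sparse regime.

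\section{Introduction}

Throughout, graphs are finite and simple, the \emph{size} of a graph is its number of vertices, and $G[A]$ is the subgraph of $G$ induced by a set $A$. We work with the random graph $G(n,p)$ on $[n]=\{1,\ldots,n\}$, whose edges are present independently with probability $p$, and we put $q:=1/(1-p)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. Fix an integer $\Delta\ge3$ and call a tree or a forest \emph{admissible} if all its degrees are at most $\Delta$. We are interested in
\begin{itemize}
\item $\TT$, the largest size of an admissible induced tree in $G(n,p)$, and
\item $\FF$, the largest size of an admissible induced forest in $G(n,p)$.
\end{itemize}
Clearly, $\TT\le\FF$.

Without a degree restriction, the problem goes back to Erd\H{o}s and Palka~\cite{EP}, who found that for constant $p$ the largest induced tree has $(2+o(1))\log_q(np)$ vertices whp. Fernandez de la Vega~\cite{FV} obtained the corresponding asymptotics in sparse random graphs, and Dragani\'c, Glock and Krivelevich~\cite{DGK} did so for induced paths. Much finer results on $\TT$ and $\FF$ are due to Akhmejanova, Kozhevnikov and Zhukovskii~\cite{AKZ}. Our purpose is to give them a short proof.

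The statements involve a constant $a_\Delta$. Let $\gamma_\Delta(x):=\sum_{j=0}^{\Delta-1}x^j/j!$. The polynomial
$$
x\gamma_{\Delta-1}(x)-\gamma_\Delta(x)=-1+\sum_{j=2}^{\Delta-1}\frac{(j-1)x^j}{j!}
$$
has exactly one positive root $\alpha_\Delta$, and we set
\begin{equation}\label{eq:a}
a_\Delta:=\gamma_{\Delta-1}(\alpha_\Delta)=\gamma_\Delta(\alpha_\Delta)/\alpha_\Delta .
\end{equation}

\subsection{Dense random graphs}

For constant $p$, concentration in two consecutive values is classical for the independence number~\cite{BE,Mat}. It is also known for the largest induced subgraph of bounded degree~\cite{FKM}, the largest induced tree~\cite{KSZ} and the largest induced forest~\cite{KZ}. The first theorem that we reprove is the following.

\begin{theorem}[\cite{AKZ}]\label{th:dense}
Fix $p\in(0,1)$ and $\Delta\ge3$. Then whp
$$
\ceil{2\log_q(a_\Delta np)+1}\le\TT\le\FF\le\ceil{2\log_q(a_\Delta np)+2}.
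$$
\end{theorem}

Recently, Akhmejanova and Kozhevnikov~\cite{AK26} proved two-point concentration for a wide family of graph classes, which includes admissible trees and forests. Their general theorem requires $p$ to be constant and locates the two values only up to a factor $1+o(1)$, so it contains neither Theorem~\ref{th:dense} nor the results below.

\subsection{Sparse random graphs}

When $1/n\ll p=o(1)$, an interval of length $o(1/p)$ was found for the independence number by Frieze~\cite{Frieze}, and for the largest induced forest in~\cite{AK24}. For the largest induced tree, Buitrago Oropeza~\cite{BO} and Hofstad~\cite{Hof} extended two-point concentration to vanishing $p$, the latter to $p\gg n^{-1/2}\ln^{3/2}n$. The second theorem that we reprove covers the whole range.

\begin{theorem}[\cite{AKZ}]\label{th:sparse}
For every $\Delta\ge3$ and $\eps>0$ there is $C$ such that, whenever $C/n\le p\le1-\eps$, whp
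$$
\floor{2\log_q(a_\Delta np(1-\eps))+3}\le\FF\le\ceil{2\log_q(a_\Delta np(1+\eps))+3}.
$$
\end{theorem}

The analogous statement for trees is a conjecture in~\cite{AKZ}, and we know of no earlier proof. It follows from our approach with one extra step.

\begin{theorem}\label{th:trees}
Theorem~\ref{th:sparse} also holds with $\TT$ in place of $\FF$.
\end{theorem}

\subsection{Counting trees and pairs of trees}

The proofs in~\cite{AKZ} use sharp asymptotics for the number of admissible trees (from a local limit theorem), sharp asymptotics for a weighted number of rooted forests (from a contour integral), and a formula for the number of trees with a prescribed induced subforest. The variance is then estimated twice, for trees in the dense case and for rooted forests in the sparse case.

The only enumerative input that we need is the next lemma. Let $t_k$ be the number of admissible trees on $[k]$. Writing $c(F)$ for the number of components of $F$, put
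$$
u_k:=\frac{t_k}{k!\,a_\Delta^k},\qquad
v_k(w):=\frac{1}{k!\,a_\Delta^k}\sum_F w^{c(F)},
$$
where $F$ ranges over the admissible forests on $[k]$.

\begin{lemma}\label{lm:count}
We have $U:=\sum_{k\ge1}u_k<\infty$ and $u_k\ge e^{-o(k)}$. Moreover, $\sum_{k\ge1}v_k(w)\le e^{Uw}$ for every $w>0$.
\end{lemma}

The upper bounds on $\FF$ follow at once. For the lower bounds, we apply the second moment method to admissible induced trees of size $k$, in the same way for all $p$. If two trees share at most $k/2$ vertices, we bound the number of embeddings of the common part into a tree of bounded degree, and $t_k$ cancels. If they share more, we forget that the second one is a tree and use only that each new vertex has at most $\Delta$ neighbours in it. The main point is that these two crude bounds cover all overlaps, because the first moment is exponentially large in $k$.

Several ingredients are borrowed. The treatment of small overlaps is a streamlined form of the count of labelled copies in~\cite{Drag,DGK}, where a single tree or forest of size $(2-\eps)\log_q(np)$ is embedded. Degree bounds are exploited for large overlaps in the sparse part of~\cite{AKZ} and, for one deleted vertex, in~\cite{AK26}; see also~\cite{FKM}. The split at $k/2$ appears in~\cite{Hof}. Boosting a weak second moment bound by a concentration inequality is Frieze's idea~\cite{Frieze}, carried out with Talagrand's inequality in~\cite{AK24,AKZ,DGK}. The two-round exposure behind Theorem~\ref{th:trees} is adapted from~\cite{DGK}.

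Section~\ref{sc:count} proves Lemma~\ref{lm:count}, and Section~\ref{sc:aux} contains the moment estimates. Theorems~\ref{th:dense} and~\ref{th:sparse} are deduced in Sections~\ref{sc:dense} and~\ref{sc:sparse}. Section~\ref{sc:trees} is needed only for Theorem~\ref{th:trees}.

\section{Counting trees and forests of bounded degree}\label{sc:count}

From now on, $a:=a_\Delta$ and $\alpha:=\alpha_\Delta$.

\begin{proof}[Proof of Lemma~\ref{lm:count}]
We begin with a standard probabilistic reading of Pr\"ufer codes, also used in~\cite{AKZ}. Let $\xi_1,\xi_2,\ldots$ be independent, with $\Pb(\xi_i=j)=\alpha^j/(j!\,\gamma_\Delta(\alpha))$ for $0\le j\le\Delta-1$, and let $S_k:=\xi_1+\dots+\xi_k$. By~\eqref{eq:a}, $\E\xi_i=1$. For $k\ge2$ and non-negative integers $j_1,\ldots,j_k$ with sum $k-2$, there are $(k-2)!/(j_1!\cdots j_k!)$ trees on $[k]$ with degrees $j_1+1,\ldots,j_k+1$ (see~\cite{Moon}). Summing over $j_1,\ldots,j_k\le\Delta-1$ and using $\gamma_\Delta(\alpha)=\alpha a$, we obtain
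$$
u_k=\frac{\alpha^2}{k(k-1)}\,\Pb(S_k=k-2).
$$
Hence $U<\infty$.

Let $h:=\lceil k^{2/3}\rceil$. By Chebyshev's inequality, $|S_{k-h}-(k-h)|\le h-2$ with probability $1-o(1)$. In that case $k-2-S_{k-h}$ lies in $[0,2h]$, so it is a sum of $h$ numbers from $\{0,1,2\}$. Since $\Delta\ge3$, the remaining $h$ variables take these values with probability $e^{-O(h)}$. Thus $u_k\ge e^{-o(k)}$.

Finally, listing the $m$ components of a forest in all $m!$ orders gives
$$
v_k(w)=\sum_{m\ge1}\frac{w^m}{m!}\sum_{k_1+\dots+k_m=k}u_{k_1}\cdots u_{k_m}.
$$
The sum of this expression over $k\ge1$ is $e^{Uw}-1$.
\end{proof}

\section{Auxiliary claims}\label{sc:aux}

Fix $\eps\in(0,1)$ and let $C/n\le p\le1-\eps$, where $C=C(\Delta,\eps)$ and then $n$ are sufficiently large. Write $G:=G(n,p)$ and $d:=np\ge C$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $\Delta$ and $\eps$, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $p$. We use the notation $(n)_k:=n(n-1)\cdots(n-k+1)$ and
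$$
\kappa(\lambda):=2\log_q(\lambda ad)+3,\qquad \theta_k:=ad\,q^{-(k-3)/2}.
$$
Note that $\theta_k$ decreases in $k$ and equals $1/\lambda$ at $k=\kappa(\lambda)$. Every size $k$ considered below is within $1$ of $\kappa(\lambda)$ for some $\lambda\in[1-\eps,1+\eps]$. Since $1<q\le1/\eps$ and $p\le\ln q\le p/\eps$, such $k$ satisfy
\begin{equation}\label{eq:k}
q^k=\Theta(d^2),\qquad \eps\ln d\le kp\le3\ln d.
\end{equation}
In particular, $k\to\infty$ as $n\to\infty$. Also, by the choice of $C$, the product $kp$ is as large and the ratio $k/n\le3(\ln d)/d$ is as small as we wish.

\subsection{Expectation}

A fixed $k$-set induces a prescribed graph with $r$ edges with probability $(pq)^rq^{-\binom k2}$. Let $Z_k$ and $Y_k$ be the numbers of $k$-sets that induce an admissible forest and an admissible tree, respectively. A forest $F$ of size $k$ has $k-c(F)$ edges, and $(anpq)^kq^{-\binom k2}=\theta_k^k$. Therefore,
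\begin{equation}\label{eq:first}
\Pb(\FF\ge k)\le\E Z_k\le\theta_k^k\,v_k\!\left(\frac1{pq}\right),
\qquad
\E Y_k=\frac{(n)_k}{n^k}\cdot\frac{u_k}{pq}\cdot\theta_k^k .
\end{equation}
The first inequality holds because deleting vertices from an admissible forest leaves an admissible forest.

\subsection{Second moment}

\begin{lemma}\label{lm:second}
Let $k:=\floor{\kappa(1-\eps)}$. Then
$$
\Pb(Y_k>0)\ge(1-o(1))\exp\left(-kd^{-1/3}\right).
$$
In particular, if $p\ge n^{-1/5}$, then whp $\TT\ge k$.
\end{lemma}

\begin{proof}
Let $\pi:=(pq)^{k-1}q^{-\binom k2}$ and $\mu:=\E Y_k=(n)_kt_k\pi/k!$. We have $\theta_k\ge1/(1-\eps)\ge e^\eps$ and $pq\le1/\eps$. Hence~\eqref{eq:first} and Lemma~\ref{lm:count} give
\begin{equation}\label{eq:mu}
\mu\ge(1-k/n)^k\,\eps u_k\,e^{\eps k}\ge e^{\eps k/2}.
\end{equation}
Fix a $k$-set $A$ and an admissible tree $T_0$ on $A$, and condition on $G[A]=T_0$. Let $M_\ell$ be the conditional expectation of the number of $k$-sets $B$ that induce an admissible tree and satisfy $|A\cap B|=\ell$.

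\paragraph{Small overlaps: $0\le\ell\le k/2$.}
Each such $B$ corresponds to exactly $k!$ pairs $(T,\varphi)$, where $T$ is an admissible tree on $[k]$ and $\varphi$ is an isomorphism from $T$ to $G[B]$. Fix $T$ and $L=A\cap B$. Suppose that $T_0[L]$ has $r$ edges, and so $\ell-r$ components. The restriction of $\varphi^{-1}$ to $L$ must embed $T_0[L]$ into $T$. There are at most $k^{\ell-r}\Delta^r$ embeddings: the first vertex of a component has at most $k$ possible images, and a neighbour of an already embedded vertex has at most $\Delta$. The other values of $\varphi$ can be chosen in $(n-k)_{k-\ell}$ ways.

The pairs inside $L$ are already decided, so each resulting map is an isomorphism onto the induced subgraph with conditional probability either $0$ or $\pi q^{\binom\ell2}(pq)^{-r}$. Since $kpq\ge\Delta$, we have $k^{\ell-r}\Delta^r(pq)^{-r}\le k^\ell$, whatever $r$ is. Using $(n-k)_{k-\ell}/(n)_k\le1/(n)_\ell\le(2/n)^\ell$, we get
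$$
\frac{M_\ell}{\mu}\le\binom k\ell k^\ell q^{\binom\ell2}\,\frac{(n-k)_{k-\ell}}{(n)_k}
\le\frac1{\ell!}\left(\frac{2k^2q^{k/4}}{n}\right)^{\ell}.
$$
By~\eqref{eq:k}, the expression in brackets is $O(kd^{-1/2}\ln d)$, which is at most $kd^{-1/3}$. Thus
\begin{equation}\label{eq:small}
\sum_{\ell\le k/2}M_\ell\le\mu\exp\left(kd^{-1/3}\right).
\end{equation}

\paragraph{Large overlaps: $\ell=k-j$ with $0\le j<k/2$.}
There are at most $(kn)^j/(j!)^2$ choices of $B$. Order $B$ so that the $j$ vertices of $B\setminus A$ come last. If $G[B]$ is admissible, then each of these vertices has at most $\Delta$ neighbours among its predecessors. These $j$ events depend on disjoint sets of pairs, none of which lies inside $A$. For a vertex with $m$ predecessors, the event has probability
$$
q^{-m}\sum_{i\le\Delta}\binom mi(pq)^i\le q^{-m}(1+kpq)^\Delta .
$$
Here $m$ runs through $k-j,\ldots,k-1$, and these numbers sum to at least $j(3k/4-1)$. Therefore,
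$$
M_{k-j}\le\frac{1}{(j!)^2}\left(kn(1+kpq)^\Delta q^{1-3k/4}\right)^j .
$$
By~\eqref{eq:k} and $n\le kd$, the expression in brackets is $O(k^2d^{-1/2}\ln^\Delta d)$, which is at most $(\eps k/8)^2$. Together with~\eqref{eq:mu}, this gives
\begin{equation}\label{eq:large}
\sum_{\ell>k/2}M_\ell\le\Biggl(\sum_{j\ge0}\frac{(\eps k/8)^j}{j!}\Biggr)^2=e^{\eps k/4}=o(\mu).
\end{equation}

The bounds~\eqref{eq:small} and~\eqref{eq:large} do not depend on $A$ or $T_0$. Hence
$$
\E Y_k^2=\sum_{A,T_0}\Pb(G[A]=T_0)\,\E\bigl(Y_k\mid G[A]=T_0\bigr)\le\mu^2\left(\exp\left(kd^{-1/3}\right)+o(1)\right),
$$
and the first assertion follows from $\Pb(Y_k>0)\ge\mu^2/\E Y_k^2$. If $p\ge n^{-1/5}$, then $kd^{-1/3}\le3n^{-1/15}\ln n=o(1)$ by~\eqref{eq:k}.
\end{proof}

\section{Induced subgraphs in dense random graphs}\label{sc:dense}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
For $k=\ceil{\kappa(1)}$ we have $\theta_k\le1$, so $\Pb(\FF\ge k)\le v_k(1/(pq))$ by~\eqref{eq:first}. As $p$ is constant, Lemma~\ref{lm:count} shows that this is the $k$-th term of a fixed convergent series. It therefore tends to $0$, and whp $\FF\le\ceil{\kappa(1)-1}$.

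Now choose $\eps\in(0,1-p]$ with $(1-\eps)^2\ge1/q$. By Lemma~\ref{lm:second}, whp
\[
\TT\ge\floor{\kappa(1-\eps)}\ge\floor{\kappa(1)-1}\ge\ceil{\kappa(1)-2}.\qedhere
\]
\end{proof}

\section{Induced forests in sparse random graphs}\label{sc:sparse}

For small $p$, we boost Lemma~\ref{lm:second} with the following form of Talagrand's inequality (see~\cite[Theorem 2.29]{JLR}).

\begin{theorem}[Talagrand]\label{th:tal}
Let $X$ be an integer-valued function of finitely many independent random variables, such that changing one variable changes $X$ by at most $1$. Suppose that, whenever $X\ge r$ for a positive integer $r$, the values of some set of at most $r$ variables already force $X\ge r$. Then, for every positive integer $k$ and every $\tau\ge0$,
$$
\Pb(X\le k-\tau)\,\Pb(X\ge k)\le e^{-\tau^2/(4k)}.
$$
\end{theorem}

\begin{lemma}\label{lm:boost}
Let $p<n^{-1/5}$, $k:=\floor{\kappa(1-\eps)}$ and $\tau:=k/\ln^5d$. Then whp $G$ has an induced subgraph that can be obtained from an admissible tree of size $k$ by deleting at most $\tau$ vertices.
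\end{lemma}

\begin{proof}
Let $X$ be the largest size of an induced subgraph of $G$ that is isomorphic to an induced subgraph of an admissible tree of size $k$. View $X$ as a function of $n$ independent variables, the $i$-th being the set of neighbours of $i$ in $[i-1]$. The class of graphs defining $X$ is closed under deleting vertices. Hence changing one variable changes $X$ by at most $1$, and $X\ge r$ is forced by the variables of $r$ vertices that induce a member of the class. Theorem~\ref{th:tal} and Lemma~\ref{lm:second} give
$$
\Pb(X\le k-\tau)\le(1+o(1))\exp\left(\frac{k}{d^{1/3}}-\frac{k}{4\ln^{10}d}\right)=o(1),
$$
because $d\ge C$ is large and $k/\ln^{10}d\ge n^{1/5}/\ln^{10}n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
For $k=\ceil{\kappa(1+\eps)}$, Lemma~\ref{lm:count} and~\eqref{eq:first} yield
$$
\Pb(\FF\ge k)\le(1+\eps)^{-k}e^{U/p}\le(1+\eps)^{-k/2}=o(1),
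$$
since $kp$ is large. This is the upper bound.

For $p\ge n^{-1/5}$, the lower bound is part of Lemma~\ref{lm:second}. Let $p<n^{-1/5}$. Then $\kappa(1-\eps/2)-\kappa(1-\eps)\ge\eps/\ln q\ge\eps/(2p)$. On the other hand, $k/\ln^2d\le3/(p\ln d)$ for every $k$ satisfying~\eqref{eq:k}. So, for such $k$,
\begin{equation}\label{eq:slack}
k\ge\floor{\kappa(1-\eps/2)}\quad\Longrightarrow\quad k-\frac{3k}{\ln^2d}\ge\kappa(1-\eps).
\end{equation}
Lemma~\ref{lm:boost}, applied with $\eps/2$ in place of $\eps$, now shows that whp $\FF\ge\kappa(1-\eps)$.
\end{proof}

\section{Induced trees in sparse random graphs}\label{sc:trees}

The forest in Lemma~\ref{lm:boost} has few components. We join most of it into one tree through a small set of reserved vertices.

\begin{proof}[Proof of Theorem~\ref{th:trees}]
In view of $\TT\le\FF$ and Lemma~\ref{lm:second}, only the lower bound for $p<n^{-1/5}$ remains. Put $\delta:=\eps/4$, $n':=\ceil{(1-\delta)n}$ and
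$$
k:=\floor{\kappa\bigl((1-\delta)n'/n\bigr)},\qquad
\tau:=\frac{k}{\ln^5(n'p)},\qquad
s:=\ceil{\frac{k}{\ln^2d}}.
$$
Then $k\ge\floor{\kappa(1-\eps/2)}$ and $\tau+s\le3k/\ln^2d$. By~\eqref{eq:slack}, it suffices to find an admissible induced tree of size at least $k-\tau-s$. By~\eqref{eq:k}, both $sp$ and $s/n$ are at most $\delta/4$.

Since $kp\ge1$, we can write $G=G_1\cup G_2$, where $G_1=G(n,p_1)$ and $G_2=G(n,1/k)$ are independent and $p_1\le p$. Fix a set $W$ of $s$ vertices and expose the $G_1$-edges between $W$ and its complement. The number of vertices outside $W$ with a $G_1$-neighbour in $W$ is binomial with mean at most $\delta n/4$. So whp there is a set $V'$ of $n'$ vertices outside $W$ with no $G_1$-edge to $W$. Next, expose $G[V']$, which is distributed as $G(n',p)$. By Lemma~\ref{lm:boost} with $n'$ and $\delta$ in place of $n$ and $\eps$, whp it contains an admissible induced forest $F$ with $k-\tau\le|V(F)|\le k$ and at most $1+\Delta\tau$ components. Fix such an $F$.

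We grow an admissible induced forest $F'$, starting from $F'=F$. Call a pair of vertices of $F$ \emph{good} if they lie in different components of $F'$ and both have degree at most $2$ in $F'$. Go through the vertices $x\in W$ in turn, exposing the $G_2$-edges from $x$ to $V(F)$ and the $G$-edges from $x$ to earlier vertices of $W$. Add $x$ to $F'$ if it has no earlier neighbour in $W$ and its neighbourhood in $V(F)$ is a good pair. Then $F'$ remains an induced forest, it remains admissible because $\Delta\ge3$, and it loses one component. In particular, at most $\Delta\tau$ vertices are ever added.

Suppose that, before some step, every component of $F'$ misses at least $s$ vertices of $F$. A tree has at least as many leaves as vertices of degree $3$ or more, and all added vertices have degree $2$. Hence, in each component of $F'$, at least half of the vertices of $F$ have degree at most $2$. So there are at least $\frac12\cdot\frac{|V(F)|}2\cdot\frac s2\ge\frac{ks}{16}$ good pairs. Given the past, the current vertex is then added with probability at least
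$$
\frac{ks}{16}\cdot\frac1{k^2}\left(1-\frac1k\right)^k(1-p)^s\ge\frac{s}{128k}.
$$
By stochastic domination, the probability that the supposition holds before all $s$ steps is at most $\Pb\bigl(\mathrm{Bin}(s,s/(128k))\le\Delta\tau\bigr)$. The mean of this binomial variable is at least $k/(128\ln^4d)$, which tends to infinity and exceeds $2\Delta\tau$. So the probability is $o(1)$ by Chebyshev's inequality. Thus whp, at some step, a component of $F'$ contains more than $|V(F)|-s\ge k-\tau-s$ vertices. This component is the required tree.
\end{proof}

\end{document}
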